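\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\dist}{dist}
\def\<{\langle}
\def\>{\rangle}
\def\E{{\mathbb E}}
\def\cH{{\mathcal H}}
\def\cC{{\mathcal C}}
\def\cU{{\mathcal U}}
\def\cA{{\mathcal A}}
\def\cL{{\mathcal L}}
\def\sE{{\mathsf E}}
\def\sM{{\mathsf M}}
\def\eps{\varepsilon}
\def\tend{\rightsquigarrow}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Iterated entry permutations]{Iterated entry permutations and a conjecture by S.~A.~Rather, S.~Aravinda and A.~Lakshminarayan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Rather, Aravinda and Lakshminarayan conjectured that an $N^2\times N^2$ Haar unitary matrix approaches the dual-unitary gates if one repeatedly permutes its entries by the mixing map (realignment) and takes the unitary polar factor. They also observed that the analogous iteration with three permutations stops producing perfect tensors as $N$ grows. We find the large $N$ limit of such iterations after any fixed number of rounds, for all entry permutations satisfying a counting condition. The limit yields a dichotomy. For two permutations, the conjectured convergence holds in large dimension once arbitrarily small random perturbations are added, with a number of steps independent of $N$. Moreover, there are $\exp(\beta N^4)$ almost orthogonal gates that are asymptotically dual-unitary. For three permutations, no procedure of this kind comes within $10^{-3}$ of a perfect tensor in a bounded number of steps.
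\end{abstract}
\maketitle

\section{Introduction}

Permuting the entries of a random matrix often makes it asymptotically free from the original. This is known for Gaussian matrices \cite{Po1}, for Haar unitaries \cite{MPS}, and for partial transposes of unitarily invariant matrices \cite{MP}, \cite{NP}; see also \cite{Au} for Wigner matrices and \cite{DMN} for flattenings of random tensors. The main example in Quantum Information Theory is the mixing map $\mu_N$, or realignment. It acts on the positions of an $N^2\times N^2$ matrix by $(a,b,c,d)\mapsto(a,c,b,d)$, and the singular values of $U^{\mu_N}$ describe the entanglement of the bipartite gate $U$. Answering a question of Mandarino, Linowski and \.Zyczkowski \cite{MLZ}, Popa \cite{Po2} proved that for a Haar unitary $U$ the matrices $(U^k)^{\mu_N}$ form an asymptotically free circular family, free from $U$.

In these results each matrix is permuted once. The search for maximally entangled gates leads to procedures that permute, apply a nonlinear function, and permute again, many times over. A unitary $U$ is \emph{dual-unitary} if $U^{\mu_N}$ is unitary. Such gates are the building blocks of exactly solvable chaotic circuits \cite{BCP}. If the partial transpose of $U$ is unitary too, then $U$ is \emph{$2$-unitary}, or a \emph{perfect tensor}. Rather, Aravinda and Lakshminarayan \cite{RAL1} considered the iteration
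\begin{equation}\label{eq:ral}
V_{t+1}=\pol\big(V_t^{\mu_N}\big),
\end{equation}
where $\pol$ is the unitary polar factor; the version for the partial transpose appears in \cite{BN}. They conjectured that for a Haar distributed $V_0$ it comes arbitrarily close to dual-unitarity. The case $N=2$ is analysed in \cite{RAL2}, and the lack of a convergence proof in general is pointed out in \cite{ZH}. A variant of \eqref{eq:ral} with three permutations often finds perfect tensors for $N=3,4$, but was observed to stall for $N=5$ \cite{RAL1}. The perfect tensor for $N=6$ was found from specially chosen starting points \cite{R36}.

This paper determines the limit of such procedures as $N\to\infty$. Distances below are in the normalized Hilbert--Schmidt norm, in which a unitary has norm $1$.
\begin{enumerate}
\item[(a)] There is one Hilbert space, with a basis of coloured trees and a free circular structure for each permutation, which describes any fixed number of rounds (Theorem \ref{thm:limit}). In particular it describes every step of \eqref{eq:ral}.
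\item[(b)] Perturb \eqref{eq:ral} to $V_{t+1}=\pol\big((V_te^{i\eta H_t})^{\mu_N}\big)$, with independent GUE matrices $H_t$. For every $\eps>0$, every sufficiently small $\eta>0$ and every $t\ge\eps\eta^{-2}$, the matrix $V_t^{\mu_N}$ is within $\eps$ of a unitary with probability tending to $1$ (Theorem \ref{thm:kick}).
\item[(c)] There are $\exp(\beta N^4)$ asymptotically dual-unitary gates that are pairwise almost orthogonal, even modulo local unitaries (Corollary \ref{cor:mix}). For comparison, the largest known families of exact dual-unitary gates have of order $N^3$ parameters \cite{Pr}, \cite{BCP}.
\item[(d)] With three permutations, every procedure covered by (a) stays at distance at least $10^{-3}$ from unitarity in one of the three arrangements (Theorem \ref{thm:three}). This holds although perfect tensors exist for all $N\ge3$.
\end{enumerate}
We do not prove the conjecture of \cite{RAL1} as stated there. The perturbation in (b) may be arbitrarily small, but our proof needs it, and $N$ tends to infinity.

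Several of the techniques have antecedents. Statement (a) is a noncommutative counterpart of state evolution for message passing algorithms \cite{BM} and of its universality \cite{DLS}, \cite{WZF}; a basis of trees is used in that setting in \cite{JP}. Those works apply nonlinear functions to the coordinates of a vector, whereas here they act on singular values. Planar maps glued along trees are known to dominate certain tensor models \cite{BDR}. The proof of (d) compares correlated inputs, as overlap gap arguments do \cite{GJ}. The proof of (c) uses orthogonal second order steps, as in \cite{Su}. The use of noise to leave saddle points in (b) is a familiar idea in optimization \cite{GHJY}.

The rest of the paper has four sections.

Section 2, Background and notation, recalls some facts on circular systems, states our condition \eqref{eq:lines} on the permutations, and constructs the limit space.

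Section 3, Preliminary results, has two parts. The first bounds the terms of the Gaussian moment expansion by counting labelings of cubic graphs. The second identifies the terms that survive in the limit.

Section 4, Main results, proves (a)--(d) for arbitrary permutations satisfying \eqref{eq:lines}.

Section 5, Particular cases, treats the mixing map, partial transposes and perfect tensors.

\section{Background and notation}

\subsection{Review of circular systems}\label{sec:review}
Let $(M,\tau)$ be a von Neumann algebra with a faithful normal tracial state, for instance $M_n(\mathbb C)$ with the normalized trace $\tr$. We write $\|x\|_r$ for the norm of $L^r(M,\tau)$, and
\[
\|x\|=\|x\|_2,\qquad \<x,y\>=\operatorname{Re}\tau(y^*x).
\]
Every $x\in L^2(M)$ can be written $x=\pol(x)|x|$ with $\pol(x)$ unitary. This factor is unique if $x$ has trivial kernel. It is a nearest unitary to $x$, at distance $\||x|-1\|$.

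If $f:[0,\infty)\to\mathbb R$ and $f(0)=0$, put $f[x]=\pol(x)f(|x|)$. For Lipschitz $f$, the maps $x\mapsto f[x]$, $f(|x|)$ and $f(|x^*|)$ are Lipschitz on $L^2(M)$, with constant at most $\sqrt2\operatorname{Lip}(f)$; the last two do not require $f(0)=0$. This follows from the self-adjoint case, applied to $\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$. Likewise, the quadratic Wasserstein distance between the laws of $|x|$ and $|y|$ is at most $\|x-y\|$.

Let $(z_i)$ be a $*$-free family of circular elements of variance $1$ (see \cite{NS}, \cite{VDN}). Every $h$ in their closed linear span is circular, with $\|h\|_\infty=2\|h\|$ and $\tau(|h|)=\frac8{3\pi}\|h\|$. Write $z^{(j)}=z$ for odd $j$ and $z^{(j)}=z^*$ for even $j$. For odd $r$, the Wick product is
\begin{equation}\label{eq:wick}
W(i_1,\dots,i_r)=\sum_{I}(-1)^{|I|}\prod_{\{j,j+1\}\in I}\delta_{i_j,i_{j+1}}\prod_{j\notin\bigcup I}z_{i_j}^{(j)} .
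\end{equation}
Here $I$ runs over the sets of disjoint pairs of consecutive elements of $[r]=\{1,\dots,r\}$, and the last product is in increasing order. In the Fock space model the Wick products correspond to elementary tensors. So they form an orthonormal linear basis of the span of the odd alternating words $z_{i_1}z_{i_2}^*\cdots z_{i_r}$.

Let $\cA$ be the von Neumann algebra generated by some of the $z_i$, with conditional expectation $\sE$, and let $h,k$ lie in the closed span of the remaining $z_i$. For $a,b\in\cA$, freeness gives
\begin{equation}\label{eq:free}
\sE(ahb)=0,\qquad \sE(kah)=0,\qquad \sE(k^*ah)=\sE(hak^*)=\tau(a)\tau(k^*h).
\end{equation}
In particular $\|ahb\|=\|a\|\|h\|\|b\|$. Moreover,
\begin{equation}\label{eq:kernel}
y+h\ \text{ has trivial kernel if } y\in L^2(\cA)\text{ and }h\ne0 .
\end{equation}
Indeed, multiplying by a free Haar unitary reduces the claim to $R$-diagonal $y$. The symmetrized law of $|y+h|$ is then the free convolution of that of $|y|$ with a semicircle law \cite{HS}, and such a convolution has no atoms \cite{Bi}.

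A Ginibre matrix is an $n\times n$ matrix with independent centred complex Gaussian entries of variance $1/n$. Consider a word in independent Ginibre matrices in which each letter occurs once with and once without a star. Its expected normalized trace is $1$ if the resulting pairing is non-crossing, and $O(n^{-2})$ otherwise (the genus expansion, see \cite{NS}).

\subsection{Notations}\label{sec:not}
For a permutation $\sigma$ of $[n]^2$, let $[X^\sigma]_{i,j}=X_{\sigma(i,j)}$. We fix $m\ge2$ and permutations $\sigma_1,\dots,\sigma_m$ of $[n]^2$, where $n$ runs through an infinite set of integers. The elements of $[m]$ are called \emph{colours}. A \emph{$c$-line} is the image under $\sigma_c$ of a row or a column. Our standing assumption is that, for all $c\ne c'$,
\begin{equation}\label{eq:lines}
\big|\{(p,q)\in[n]^2\times[n]^2:\ p,q\text{ share a $c$-line and a $c'$-line}\}\big|=o(n^3).
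\end{equation}
To perform an operation \emph{in colour $c$} means to apply $\sigma_c$ to the arguments, perform the operation, and apply $\sigma_c^{-1}$ to the result if it is a matrix. Linear combinations, $\|\cdot\|$ and $\<\cdot,\cdot\>$ do not depend on the colour. We write $\pol_c$ for the polar factor in colour $c$, and $\dist_c(X)$ for the distance from $X^{\sigma_c}$ to the unitary group.

\emph{Trees} are defined recursively. The symbols $g_i$, $i\in\mathbb Z$, called \emph{seeds}, are trees of colour $0$ and height $0$. If $c\in[m]$, $r\ge3$ is odd, and $T_1,\dots,T_r$ are trees whose colours differ from $c$, then $(c;T_1,\dots,T_r)$ is a tree of colour $c$ with children $T_1,\dots,T_r$. Let $\cH$ be the complex Hilbert space having the trees as an orthonormal basis. It splits according to colour:
\[
\cH=\cH_0\oplus\cH_1\oplus\dots\oplus\cH_m .
\]
Let $P_c$ be the projection onto $\cH_c$, and put $\cC_c=\cH\ominus\cH_c$.

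For $c\in[m]$, let $(M_c,\tau)$ be generated by a free circular family $(z_T)$ indexed by the trees whose colour is not $c$. We embed $\cH$ isometrically in $L^2(M_c)$ by sending such a tree $T$ to $z_T$, and $(c;T_1,\dots,T_r)$ to $W(T_1,\dots,T_r)$. A vector $x\in\cH$ is thus an operator in $m$ different ways. For vectors, ``in colour $c$'' means ``in $L^2(M_c)$'', and $\pol_c$ and $\dist_c$ are understood accordingly. The elements of $\cC_c$ are circular in colour $c$. We denote by $\cU_c$ the closed set of vectors of $\cH$ that are unitary in colour $c$.

We shall often declare some seeds \emph{old}. A tree is then old if all its seeds are, and $\sE$ is the projection onto the closed span of the old trees. It commutes with each $P_c$. In colour $c$ it extends to the conditional expectation onto the algebra generated by the old $z_T$. We call $x$ old if $\sE x=x$ and \emph{new} if $\sE x=0$. By \eqref{eq:free}, for old $a,b\in M_c$ and new $h\in\cC_c$,
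\begin{equation}\label{eq:proj}
\text{the projections of $ahb$ and $ah^*b$ onto $\cC_c$ are $\tau(a)\tau(b)h$ and $0$.}
\end{equation}

A real orthogonal transformation of the seeds extends multilinearly to a unitary of $\cH$. This unitary preserves each $\cC_c$, and in colour $c$ it is the restriction of a trace-preserving automorphism of $M_c$.

Finally, let $G_i$, $i\in\mathbb Z$, be independent Ginibre matrices. Put $g_i^{(n)}=G_i$. For $T=(c;T_1,\dots,T_r)$, define the random matrix $T^{(n)}$ by formula \eqref{eq:wick} in colour $c$, with $T_j^{(n)}$ in place of $z_{T_j}$. Finite linear combinations $p$ of trees are called \emph{polynomials}, and $p^{(n)}$ is defined by linearity.

\section{Preliminary results}

\subsection{Asymptotic boundedness of simple words}
Let $\sM(T)$ be defined like $T^{(n)}$, but with plain alternating products instead of Wick products. A \emph{word} is a random variable
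\[
w=\tr\big(\sM(T_1)^{\theta_1}\cdots\sM(T_r)^{\theta_r}\big),\qquad\theta_j\in\{1,*\},
\]
computed in some colour $c$. In this subsection we allow the nodes of the $T_j$ to have any colours and any odd numbers of children. When $w$ is expanded in entries, each leaf contributes an entry of its Ginibre matrix, either plain or conjugated. We call $w$ \emph{simple} if every seed in it occurs exactly twice, once plain and once conjugated. Each $T_j$ has an odd number of leaves, so $r$ is then even.

To a nonempty simple word we attach a multigraph $\mathcal G$. Its vertices, called nodes, are a root of colour $c$, standing for the trace, and the internal nodes of the $T_j$. Every non-root node is joined to its parent. For each seed, there is an edge joining the parents of its two leaves. The graph is connected with even degrees, so it has no bridge. If it has $\nu$ edges and $\nu_0$ nodes, the number of seeds is $\nu-\nu_0+1$.

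The half-edges at a node are cyclically ordered: first the children, then the parent if there is one. Expanding the products places an index from $[n]$ in each corner between consecutive half-edges. The two indices next to a half-edge are its row and column indices, and the permutation of the node's colour turns them into a position in $[n]^2$. Then $\E w$ is $n^{-(\nu-\nu_0+2)}$ times the number of choices of indices for which the two halves of every edge get the same position.

Now replace each node of degree $k$ by a cycle of length $k$, with one vertex for each half-edge. We obtain a loopless, bridgeless cubic multigraph $\Lambda$ with $2\nu$ vertices. Such a graph has no cut vertex. Its vertices inherit the colours of the nodes.

Give each node an additional free index. A vertex of $\Lambda$ then carries three indices: two corner indices and the additional one. Its three edges correspond to the three pairs among these indices. Each edge requires that the pairs at its two ends be related by a given bijection of $[n]^2$. For an edge of one of the new cycles, this says that the common corner index and the additional index agree. Calling a solution a \emph{labeling}, we have
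\begin{equation}\label{eq:count}
\E w=n^{-\nu-2}\,|\{\text{labelings of }\Lambda\}| .
\end{equation}
A cycle is \emph{peripheral} if it has no chord and deleting its vertices leaves a connected graph. An edge is \emph{mixed} if its ends have different colours.

\begin{lemma}\label{lem:bound}
Every simple word satisfies $0\le\E w\le1$. If some peripheral cycle of $\Lambda$ contains a mixed edge, then $\E w=o(1)$.
\end{lemma}

\begin{proof}
Let $A$ be a single vertex or the vertex set of a peripheral cycle, and let $k$ be the number of edges leaving $A$. Contracting $A$ gives a graph with no cut vertex. By the existence of $st$-numberings \cite{LEC}, its vertices can be ordered, starting with $A$, so that every vertex except the first and the last has both an earlier and a later neighbour.

Let $a$ and $b$ be the numbers of vertices having one, respectively two, edges to earlier vertices. The last vertex has three such edges. Counting vertices and edges gives
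\[
a+b+1=2\nu-|A|,\qquad k+a-b-3=0 ,
\]
so $a=\nu+1-(|A|+k)/2$. A vertex with one earlier edge can be labeled in $n$ ways, and a vertex with more in at most one way. Hence a labeling of $A$ has at most $n^a$ extensions. For a single vertex, $k=3$ and there are $n^3$ labelings of $A$. This gives at most $n^{\nu+2}$ labelings, which is the first claim.

Now let $A$ be a peripheral cycle $v_1,\dots,v_k$ with a mixed edge. Then $a=\nu+1-k$, and we must show that $A$ has $o(n^{k+1})$ labelings. The two edges of the cycle at $v_i$ share one index $j_i$. Let $Q_i(j,j')$ be the number of labels of the edge $v_iv_{i+1}$ for which $j_i=j$ and $j_{i+1}=j'$. The number of labelings of $A$ is $\operatorname{Tr}(Q_1\cdots Q_k)$.

Each $Q_i$ is nonnegative with row and column sums $n$. So its operator norm is at most $n$, and the sum of its squared entries is at most $n^3$. For the mixed edge, the entries of $Q_i$ are sizes of intersections of lines of two different colours, and the sum of their squares is $o(n^3)$ by \eqref{eq:lines}. Therefore the trace is at most $n^{k-2}\cdot o(n^3)$.
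\end{proof}

\subsection{Structure of the asymptotically non-vanishing words}
From now on $T_1,\dots,T_r$ are trees in the sense of Section \ref{sec:not}, with colours different from the colour $c$ of the word. Thus every edge from a node to its parent is mixed. Two consecutive children of a non-root node are \emph{twins} if they are equal trees. A simple word is \emph{planar} if some non-crossing pairing of $[r]$ joins only equal trees.

If the seeds of a tree $T$ are distinct, induction on $T$ shows that
\begin{equation}\label{eq:cov}
\E\big[\sM(T)_p\overline{\sM(T)_q}\big]=\delta_{p,q}/n\qquad(p,q\in[n]^2).
\end{equation}
In particular $\E[\sM(T)\sM(T)^*]=\E[\sM(T)^*\sM(T)]=1$ in every colour.

\begin{lemma}\label{lem:planar}
Let $w$ be a simple word without twins. Then $\E w\to1$ if $w$ is planar, and $\E w\to0$ otherwise.
\end{lemma}

\begin{proof}
Consider two moves. The first replaces both copies of a repeated subtree, other than a leaf, by an unused seed. The second deletes two cyclically consecutive children of the root that are the same seed. By \eqref{eq:cov} neither move changes $\E w$. Both preserve simplicity, the absence of twins, planarity and non-planarity. A nonempty planar word admits a move, and the empty word equals $1$. So it suffices to show that $\E w\to0$ when $w$ is nonempty and admits no move.

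If the root is the only node, this is the genus expansion. Otherwise $\Lambda$ has a mixed edge. We use the following theorem of Tutte \cite{Tu}: in a simple $3$-connected graph, every edge lies on two peripheral cycles that have only this edge and its ends in common. Recall also that a $3$-edge-connected cubic multigraph with more than two vertices is simple and $3$-connected. Thus, if $\Lambda$ has no $2$-edge cut, Lemma \ref{lem:bound} finishes the proof.

Otherwise fix a vertex $o$ on the cycle of the root. Among the vertex sets that avoid $o$ and are left by exactly two edges, choose a minimal one, $S$. Since $\Lambda$ is bridgeless, $S$ and its complement are connected, and the two edges have distinct ends in $S$. Join these ends by a new edge $f$. By minimality, the resulting cubic graph $\Lambda'$ on $S$ is $3$-edge-connected.

Suppose first that $S$ contains a mixed edge. A mixed edge has no parallel edge in $\Lambda$, so $|S|>2$. By Tutte's theorem, this edge lies on a peripheral cycle of $\Lambda'$ that does not use $f$. As $f$ is not a chord, one of its ends is off the cycle. Replacing $f$ by the connected complement of $S$ therefore leaves the cycle peripheral, and Lemma \ref{lem:bound} applies.

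Suppose now that $S$ has only one colour. A cut meets each cycle in an even number of edges. So either both edges leaving $S$ are edges of $\mathcal G$, or both lie on the cycle of one node. Also, if a whole node lies in $S$, then it is not the root, and the edge to its parent leaves $S$. This leaves three cases. In each we integrate out the seeds whose edges lie inside $S$, using unitary invariance in the colour of $S$.
\begin{enumerate}
\item[$\bullet$] $S$ consists of two nodes, all of whose children are leaves paired inside $S$. Let $A,B$ be the corresponding products. They occur with opposite conjugations, and $\E[A_p\overline{B_q}]=\kappa\,\delta_{p,q}/n$ with $\kappa=\E\tr(AB^*)$.
\item[$\bullet$] $S$ is one node, and all its children except one, $Y$, are leaves paired inside $S$. Paired leaves have places of opposite parity, so the product is $AYB$ with $Y$ unstarred. Its average is $\kappa Y$, with $\kappa=\E\tr(AGBG^*)$ for an independent Ginibre matrix $G$.
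\item[$\bullet$] $S$ is an arc of the cycle of one node, made of leaves paired inside $S$. Their product $A$ has average $\kappa\cdot1$, with $\kappa=\E\tr A$.
\end{enumerate}
In every case $\E w=\kappa\,\E w'$, where $w'$ is a simple word to which the first part of Lemma \ref{lem:bound} applies. If the pairing defining $\kappa$ were non-crossing, then either $A$ or $B$ would contain two consecutive copies of a seed, or we would be in the first case with $A=B$. This would produce twins or allow a move. Hence $\kappa=O(n^{-2})$.
\end{proof}

\begin{corollary}\label{cor:circ}
For each $c\in[m]$, the matrices $(T^{(n)})^{\sigma_c}$, indexed by the trees whose colour is not $c$, converge jointly in $*$-distribution, in probability, to the free circular family $(z_T)$.
\end{corollary}

\begin{proof}
We first compare $\E\tr\prod_j(T_j^{(n)})^{\theta_j}$, in colour $c$, with $\tau(\prod_jz_{T_j}^{\theta_j})$. Fix the shapes and colours of the trees, and regard both quantities as functions of the seeds placed on the leaves. By \eqref{eq:wick} and the Gaussian and circular moment formulas, both are linear combinations of the indicators ``the seeds agree on each pair of $\pi$''. Here $\pi$ runs over the pairings of plain leaves with conjugated leaves. The coefficient of $\pi$ is obtained by giving distinct seeds to distinct pairs of $\pi$. So we may assume that the corresponding word is simple.

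If there are no twins, then $T_j^{(n)}=\sM(T_j)$ and Lemma \ref{lem:planar} applies. Suppose there are twins. Since every seed occurs only twice, different pairs of twins are disjoint and not nested. Expanding \eqref{eq:wick} gives a sum over all sets $I$ of pairs of twins, whose term is $(-1)^{|I|}$ times the word with $I$ deleted. By \eqref{eq:cov} these words have equal expectations, so the sum vanishes. The circular moment vanishes too, since a tree $T_j$ containing twins differs from all the others.

Thus expected moments converge. Let $A_n$ be a product as above, $a$ the corresponding product of the $z_T$, and $g_i$ a seed not occurring in it. Then
\[
\E|\tr A_n|^2=\E\tr(A_nG_iA_n^*G_i^*)\longrightarrow\tau(az_{g_i}a^*z_{g_i}^*)=|\tau(a)|^2 .
\]
So the variances tend to $0$.
\end{proof}

\section{Main results}

We say that random matrices $X_n$ \emph{tend to} $x\in\cH$, and write $X_n\tend x$, if
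\[
\|X_n-p^{(n)}\|\to\|x-p\|\quad\text{in probability, for every polynomial }p.
\]
Such a sequence is called \emph{attainable}. By Corollary \ref{cor:circ} we have $p^{(n)}\tend p$. Hence $X_n\tend x$ if and only if, for every $\eps>0$, some polynomial $p$ satisfies $\|x-p\|\le\eps$ and $\mathbb P(\|X_n-p^{(n)}\|\le\eps)\to1$. A diagonal argument shows that every $x\in\cH$ is the limit of some sequence. We call a sequence \emph{bounded} in colour $c$ if, with probability tending to $1$, its operator norm in that colour is at most a constant.

\begin{theorem}\label{thm:limit}
Suppose that $X_n\tend x$, $Y_n\tend y$ and $Z_n\tend z$. Fix a colour $c$, in which all operations below are performed.
\begin{enumerate}
\item[(i)] Linear combinations of the sequences tend to the same combinations of the limits. The distribution of singular values of $X_n$ converges in probability to the law of $|x|$, in the quadratic Wasserstein distance. In particular $\dist_c(X_n)\to\dist_c(x)$.
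\item[(ii)] If $f$ is Lipschitz and $f(0)=0$, then $f[x]\in\cH$ and $f[X_n]\tend f[x]$. If $x$ has trivial kernel, then $\pol_c(x)\in\cU_c$ and $\pol_c(X_n)\tend\pol_c(x)$.
\item[(iii)] The space $\cH\cap M_c$ is closed under the product $xy^*z$. If the sequences are bounded in colour $c$, they converge jointly in $*$-distribution, in probability, and $X_nY_n^*Z_n\tend xy^*z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) holds for polynomials by Corollary \ref{cor:circ}, and in general by approximation.

The polynomials of $\cH$ are exactly the odd alternating polynomials in the $z_T$. So they are closed under $xy^*z$, and $p\mapsto p^{(n)}$ respects this product. Given $p$, $f$ and $\eps$, choose an odd real polynomial $Q$ with $|f-Q|\le\eps$ on $[0,\|p\|_\infty]$. By convergence of moments, for every finite $r$,
\begin{equation}\label{eq:Lr}
\big\|f[p^{(n)}]-Q[p]^{(n)}\big\|_r\to\big\|f[p]-Q[p]\big\|_r\le\eps
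\end{equation}
in probability. This proves the first claim of (ii) for polynomials, and the Lipschitz property extends it to all $x$. For the second claim take $f(s)=\min(1,s/\rho)$. Then $\|\pol(x)-f[x]\|^2$ is at most the spectral mass of $|x|$ on $[0,\rho]$, and likewise for $X_n$. Use (i) and let $\rho\to0$.

For (iii), let $K$ be a common bound and $f(s)=\min(s,K)$. Then $X_n=f[X_n]$ with probability tending to $1$, and $x=f[x]$. If $p$ is close to $x$, these are close to $f[p^{(n)}]$ and $f[p]$ in $L^2$. They are then close in $L^r$ too, because all four are bounded by $K$. By \eqref{eq:Lr}, $X_n$ and $x$ can be approximated in any $L^r$ by a common polynomial. H\"older's inequality gives all the claims; the first one uses only the approximation of the limits.
\end{proof}

It follows that, for $u\in\cU_c$, the set $u^*(\cH\cap M_c)$ is a unital $C^*$-algebra. We use this without comment to see that the elements constructed below belong to $\cH$. The next statement shows that the kernel condition in (ii) holds along iterations such as \eqref{eq:ral}.

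\begin{corollary}\label{cor:iter}
Let $c_0,c_1,\dots$ be colours with $c_{t+1}\ne c_t$. Put $U_{-1}=G_0$ and $U_t=\pol_{c_t}(U_{t-1})$, so that $U_0$ is Haar unitary in colour $c_0$. Then $U_t\tend u_t$ for every $t$, where $u_{-1}=g_0$ and $u_t=\pol_{c_t}(u_{t-1})$.
\end{corollary}

\begin{proof}
Put $c_{-1}=0$. We show by induction that $u_t$ is supported on trees of height at most $t+1$, and that its component $h$ of height $t+1$ is a nonzero element of $\cH_{c_t}$. Work in colour $c=c_{t+1}$, and let $\cA$ be generated by the $z_T$ with $T$ of height at most $t$. Then $u_t=y+h$ with $y\in L^2(\cA)$. By \eqref{eq:kernel}, Theorem \ref{thm:limit}(ii) applies.

The unitary $u_{t+1}$ is a function of the $z_T$ of height at most $t+1$. So its trees have height at most $t+2$, and those of height $t+2$ have colour $c$. If there were none of the latter, then $u_{t+1}=a+k$, with $a\in\cA$ and $k\in\cC_c$ of height $t+1$. The element $k^*k-\|k\|^2$ is orthogonal to $\cA$, $a^*k$ and $k^*a$, so unitarity forces $k=0$. Then $a^*y+a^*h$ is self-adjoint, whence $a^*h=h^*a$. This is impossible, since by \eqref{eq:free} these two elements are orthogonal and nonzero.
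\end{proof}

We can now decide in how many colours an attainable sequence can be nearly unitary.

\begin{theorem}\label{thm:three}
If $m\ge3$, then $\max_{c\le3}\dist_c(x)\ge10^{-3}$ for every $x\in\cH$.
\end{theorem}

\begin{proof}
Suppose that the maximum is less than $\eps=10^{-3}$. By density we may assume that $x$ is a polynomial. Declare its seeds old. Match them with distinct new seeds, and let $\alpha$ be induced by the rotation through $\theta\in[0,\pi/2]$ in each of the resulting planes. Put $y=(1-\sE)\alpha x$. If $x_k$ is the component of $x$ on trees with $k$ leaves, then $\sE\alpha x_k=(\cos\theta)^kx_k$. Hence
\[
\|\alpha x-x\|^2=2\sum_k\|x_k\|^2(1-\cos^k\theta)\le2\sum_k\|x_k\|^2(1-\cos^{2k}\theta)=2\|y\|^2 .
\]
As $\theta$ varies, $\|y\|$ goes continuously from $0$ to $\|x\|\ge1-\eps$. Choose $\theta$ so that $\|y\|=\delta=1/40$. Then choose $c\le3$ with $\|P_cy\|^2\le\delta^2/3$, and work in colour $c$.

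Let $u\in M_c$ be an old unitary with $\|x-u\|\le\eps$. Let $h\in\cC_c$ be the unit vector in the direction of $(1-P_c)y$, and put $k=h+uh^*u$. Then $k$ is new and $\|k\|=\sqrt2$. By \eqref{eq:proj}, $uh^*u$ is orthogonal to $\cC_c$, so
\[
\<y,k\>\ge\|(1-P_c)y\|-\|P_cy\|\ge\big(\sqrt{2/3}-\sqrt{1/3}\big)\delta>0.0059 .
\]
On the other hand, let $D=\alpha u-u$. Since $\alpha u$ is unitary, $D+uD^*u=-uD^*D$. Thus $\<D,k\>=\<D+uD^*u,h\>\le2\|D\|^2$, and
\[
\<y,k\>=\<\alpha x-u,k\>\le\sqrt2\,\eps+2(\sqrt2\,\delta+2\eps)^2<0.0043 .
\]
This is a contradiction.
\end{proof}

For the rest of this section $m=2$. The next lemma produces directions that are almost tangent to both $\cU_1$ and $\cU_2$.

\begin{lemma}\label{lem:chain}
Let $g$ be a new seed. For $c=1,2$, let $A_c$ be a real-linear isometry from the new part of $\cC_c$ to the new part of $\cH$. Suppose that $(1-P_c)A_c\xi=(\cos\phi_c)\xi$ for all $\xi$, where $0<\phi_c<\pi/2$. Then, for every integer $K\ge1$, there are new unit vectors $\xi\in\cC_1$ and $\xi'\in\cC_2$ with
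\[
\<A_1\xi,A_2\xi'\>\ge\sin(\phi_1+\phi_2)-1/K .
\]
\end{lemma}

\begin{proof}
Write $A_c=\cos\phi_c+(\sin\phi_c)B_c$, where $B_c$ is an isometry into $\cH_c$. Put $\xi_0=g$, $\xi_{2j+1}=B_1\xi_{2j}$ and $\xi_{2j+2}=B_2\xi_{2j+1}$. These vectors are orthonormal. Indeed, those of different parity lie in different summands of $\cH$, and for $i<j$ of equal parity $\<\xi_i,\xi_j\>=\<\xi_0,\xi_{j-i}\>=0$. Take $\xi=K^{-1/2}\sum_{j<K}\xi_{2j}$ and $\xi'=B_1\xi$. Then
\[
\<A_1\xi,A_2\xi'\>=\sin\phi_1\cos\phi_2+(1-1/K)\cos\phi_1\sin\phi_2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:two}
There is an absolute constant $C$ with the following property. If $u\in\cU_1$ and $v\in\cU_2$ involve finitely many seeds and $\|u-v\|\le1$, then some $w\in\cU_1\cap\cU_2$ satisfies
\[
\|w-u\|\le C\|u-v\|^{1/3}.
\]
In particular, $\cU_1\cap\cU_2\neq\emptyset$.
\end{theorem}

\begin{proof}
Let $d=\|u-v\|>0$, and declare the seeds of $u$ and $v$ old. We construct a closer pair using one new seed. All implied constants are absolute.

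Exchanging the colours if necessary, assume that $\|(1-P_1)(v-u)\|\ge d/\sqrt2$. Let $k\in\cC_1$ be the unit vector in this direction. In colour $1$, write $u^*k=\<k,u\>+z+iy$ with $z$ and $y$ self-adjoint. Then $\tau(z)=0$, both $z$ and $y$ have operator norm at most $3$, and
\begin{equation}\label{eq:corr}
\<u(z+iy),v\>=\big\<k-\<k,u\>u,\,v-u\big\>\ge d/\sqrt2-d^2/2\ge d/5 .
\end{equation}
Let $\theta=\kappa d^{1/3}$ and $\eta=\theta^4$, where $\kappa$ is a small absolute constant. Put $b=(1-\theta z)^{1/2}$, so that $\tau(b^2)=1$ and $\tau(b)=1-O(\theta^2)$. Define, in colours $1$ and $2$ respectively,
\[
A_1\xi=ub(u^*\xi-\xi^*u)b/\sqrt2,\qquad A_2\xi=v(v^*\xi-\xi^*v)/\sqrt2 .
\]
By \eqref{eq:free} and \eqref{eq:proj}, Lemma \ref{lem:chain} applies with $\cos\phi_1=\tau(b)^2/\sqrt2$ and $\phi_2=\pi/4$. Since $\phi_1=\pi/4+O(\theta^2)$, it gives new unit vectors $h_1=A_1\xi$ and $h_2=A_2\xi'$ with $\<h_1,h_2\>\ge1-O(\theta^4)$.

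The elements $s_1=u^*h_1\in M_1$ and $s_2=v^*h_2\in M_2$ are skew-adjoint, of operator norm $O(1)$. By \eqref{eq:free}, $\sE(s_1^2)=-b^2$ and $\sE(s_2^2)=-1$. Put
\[
u_+=u\exp\big(\eta s_1+\tfrac i2\eta^2\theta y\big)\in\cU_1,\qquad v_+=v\exp(\eta s_2)\in\cU_2 .
\]
Expand the exponentials. The terms of order $\eta$ in $\<u_+,v_+\>$ vanish, because $h_1$ and $h_2$ are new. By \eqref{eq:corr},
\begin{align*}
\<u_+,v_+\>-\<u,v\>&=\eta^2\Big(\<h_1,h_2\>-\<u,v\>+\tfrac\theta2\<u(z+iy),v\>\Big)+O(\eta^3)\\
&\ge\eta^2\big(\theta d/10-O(\theta^4)\big)\ \ge\ \eta^2\theta d/20,
\end{align*}
if $\kappa$ is small enough. So $d_+=\|u_+-v_+\|$ satisfies $d_+^2\le d^2-\kappa\eta^2d^{4/3}/10$. By concavity of the cube root,
\[
d_+^{2/3}\le d^{2/3}-\kappa\eta^2/30 .
\]

Repeat the construction, stopping if the two unitaries coincide. We get pairs $(u_j,v_j)$ at distance $d_j$, with $\sum_j\eta_j^2=O(d^{2/3})$. As $\eta_j=\kappa^4d_j^{4/3}$, it follows that $d_j\to0$. Moreover $u_{j+1}-u_j=\eta_jk_j+O(\eta_j^2)$, where the unit vector $k_j$ is new at step $j$ and old afterwards. The $k_j$ are therefore orthonormal. Hence $u_j$ converges to some $w$ with $\|w-u\|=O(d^{1/3})$, and $v_j$ has the same limit.

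For the last claim, take $u=\pol_1(g_0)$, which lies in $\cC_2$, and $v=\pol_2(u)$. Then $\|u-v\|^2=2-16/(3\pi)<1$.
\end{proof}

\begin{corollary}\label{cor:many}
There is a sequence $\eps_n\to0$ with the following property. For every $\delta>0$ there is $\beta>0$ such that, for large $n$ and any set $\mathcal Y$ of at most $e^{\beta n^2}$ matrices with $\|Y\|\le1$, some matrix $X$ satisfies
\[
\dist_1(X)=0,\qquad\dist_2(X)\le\eps_n,\qquad\<X,Y\>\le\delta\ \text{ for all }Y\in\mathcal Y.
\]
\end{corollary}

\begin{proof}
Take $w\in\cU_1\cap\cU_2$ and $X_n\tend w$. Replacing $X_n$ by $\pol_1(X_n)$, we may assume that $\dist_1(X_n)=0$. Choose $\eps_n\to0$ with $\mathbb P(\dist_2(X_n)\le\eps_n)\to1$, and a polynomial $p$ with $\|w-p\|\le\delta/4$.

In the recursive definition of $p^{(n)}$, apply $f[\,\cdot\,]$, with $f(s)=\min(s,2)$, to each child in the colour of its parent. Call the result $F_n$. Since $\|z_T\|_\infty=2$, Theorem \ref{thm:limit} gives $F_n\tend p$. Thus $\|X_n-F_n\|\le\delta/2$ with probability tending to $1$.

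Products of Lipschitz maps that are bounded in operator norm are Lipschitz. So $F_n$ is an odd $L$-Lipschitz function of finitely many $G_i$, with $L$ independent of $n$. Gaussian concentration gives $\mathbb P(\<F_n,Y\>>\delta/2)\le\exp(-n^2\delta^2/4L^2)$. A union bound finishes the proof, with $\beta=\delta^2/8L^2$.
\end{proof}

We turn to the alternating iteration. Let $c(t)=1$ for even $t$ and $c(t)=2$ for odd $t$. Fix $\eta>0$, put $U_0=\pol_1(G_{-1})$, and for $t\ge0$ let
\begin{equation}\label{eq:kick}
X_t=U_t\exp\Big(\eta\,\frac{U_t^*G_t-G_t^*U_t}{\sqrt2}\Big)\ \text{ in colour }c(t),\qquad U_{t+1}=\pol_{c(t+1)}(X_t).
\end{equation}
The exponent is $i\eta H_t$, where $H_t$ is a GUE matrix with $\E\tr H_t^2=1$, independent of the past.

\begin{theorem}\label{thm:kick}
For every $\eps>0$ there is $\eta_0>0$ such that, for all $0<\eta\le\eta_0$ and all integers $t\ge\eps\eta^{-2}$,
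\[
\lim_{n\to\infty}\mathbb P\big(\dist_1(U_t)\le\eps\ \text{ and }\ \dist_2(U_t)\le\eps\big)=1 .
\]
The constant $\eta_0$ does not depend on the permutations.
\end{theorem}

Define $u_t,x_t\in\cU_{c(t)}$ by \eqref{eq:kick}, with $g_t$ in place of $G_t$. Then $U_t\tend u_t$ and $X_t\tend x_t$, by induction. For the exponential, use its power series and Theorem \ref{thm:limit}(iii). For the polar factor, declare all seeds but $g_t$ old. The exponent is $i\eta$ times a standard semicircular element free from the old algebra. Hence
\begin{equation}\label{eq:mean}
\|x_t-u_t\|\le\eta,\qquad\sE x_t=\chi u_t\ \text{ for some }\chi\ge1-\eta^2/2\text{ with }|\chi|<1.
\end{equation}
So $(1-\sE)x_t\ne0$. This vector is supported on $g_t$ and on trees of colour $c(t)$, and thus lies in $\cC_{c(t+1)}$. By \eqref{eq:kernel}, $x_t$ has trivial kernel in colour $c(t+1)$.

From now on, $|x_t|$ and $|x_t^*|$ are taken in colour $c(t+1)$. Put
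\[
a_t=\<x_t,u_{t+1}\>=\tau(|x_t|),\qquad d_t=u_{t+1}-x_{t-1},\qquad\gamma_t=\<x_t,d_t\>.
\]
Then $\dist_{c(t+1)}(x_t)^2=2(1-a_t)$. Also $a_0=8/(3\pi)>0.8$, because $x_0\in\cC_2$. Since $u_{t+1}$ and $x_{t-1}$ are unitary in colour $c(t+1)$, expanding the squares and using \eqref{eq:mean} gives
\begin{equation}\label{eq:gain}
2\gamma_t=\big\|d_t|x_t|^{1/2}\big\|^2=\big\||x_t^*|^{1/2}d_t\big\|^2,\qquad \gamma_t-\eta^2/2\le a_t-a_{t-1}\le\gamma_t .
\end{equation}
The theorem will follow from the next lemma, which says that the gains $\gamma_t$ outweigh the losses caused by the perturbation.

\begin{lemma}\label{lem:window}
For all $\eps,L>0$ there are $K_0$ and $\eta_0>0$ with the following property. If $\eta\le\eta_0$ and $0.8\le a_r\le1-\eps$, then $\gamma_{r+1}+\dots+\gamma_{r+K}\ge LK\eta^2$ for some $1\le K\le K_0$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $\eta_j\to0$ and $r_j$ for which the hypothesis holds and the inequality fails for all $K\le j$. We suppress $j$ and shift time so that $r_j=0$, exchanging the colours if necessary. Passing to a subsequence, for each fixed $t\ge1$ we have
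\begin{equation}\label{eq:small}
\gamma_t\le Lt\eta^2\ \text{ for large }j,\qquad a_t\to a\in[0.8,1-\eps].
\end{equation}
Limits refer to $j\to\infty$, and implied constants may depend on $t$. We shall linearize the iteration and deduce that $a\ge1$.

\smallskip
\emph{Step 1: the perturbations have an effect of size $O(\eta)$.} Declare the seeds $g_s$, $s\le0$, old. We claim that
\begin{equation}\label{eq:fresh}
\|(1-\sE)x_t\|=O(\eta)\qquad(t\ge0).
\end{equation}
This is clear for $t=0,1$, since $x_0$ and $u_1$ are old. Assume it for $t-1$ and $t$. Put $y=(1-\sE)u_{t+1}$, $c=c(t+1)$ and $c'=c(t)$.

First work in colour $c$. Let $f(s)=(1-100s)_+$ and $q=f(|\sE x_t|)$, so that $\|q-f(|x_t|)\|=O(\eta)$. If $\omega$ is the spectral mass of $|x_t|$ on $[0,0.01]$, then $a_t\le0.01+\sqrt{1-\omega}$. Hence $\|q\|\le0.63$ for large $j$. For a new unit vector $h\in\cC_c$, the element $h(1-q)$ is new, so
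\[
\<y,h(1-q)\>=\<u_{t+1}-\sE x_{t-1},h(1-q)\>=\big\<d_t,h(1-f(|x_t|))\big\>+O(\eta).
\]
This is $O(\eta)$ by \eqref{eq:gain}, since $(1-f(s))^2\le100s$. As $\|hq\|=\|q\|$, we obtain
\begin{equation}\label{eq:s1}
\|(1-P_c)y\|\le0.63\|y\|+O(\eta).
\end{equation}

Next work in colour $c'$. By \eqref{eq:gain}, the element $x_{t+1}-x_t|x_{t+1}|=d_{t+1}|x_{t+1}|$ has $L^1$ norm $O(\eta)$. So $x_t^*x_{t+1}$ is self-adjoint up to $O(\eta)$ in $L^1$. For a new unit vector $h\in\cC_{c'}$, which has operator norm $2$, this gives $\<x_{t+1},h\>=\<x_{t+1},x_th^*x_t\>+O(\eta)$. Replacing $x_t$ by the contraction $\sE x_t$ and using \eqref{eq:proj}, we get
\[
\<y,h\>=\big\<y,(\sE x_t)h^*(\sE x_t)\big\>+O(\eta)\le\|P_{c'}y\|+O(\eta).
\]
Therefore
\[
\|P_cy\|\le\|(1-P_{c'})y\|\le\|P_{c'}y\|+O(\eta)\le\|(1-P_c)y\|+O(\eta).
\]
With \eqref{eq:s1}, this yields $\|y\|\le0.63\sqrt2\,\|y\|+O(\eta)$. Since $0.63\sqrt2<1$, we have $\|y\|=O(\eta)$, and \eqref{eq:fresh} follows.

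\smallskip
\emph{Step 2: there are few small singular values.} Fix $s\ge1$. Let a prime denote the automorphism induced by $g_s\mapsto-g_s$, and write $\partial x=(x-x')/2\eta$. By Step 1, $\partial x_t$ and $\partial u_t$ are bounded in $\cH$. For $x=x_t$ and $v=u_{t+1}$, the relations $x=|x^*|v=v|x|$ give, in colour $c(t+1)$,
\begin{equation}\label{eq:syl}
|x^*|\,\partial v+\partial v\,|x'|=\partial x-v(\partial x)^*v' .
\end{equation}
This identity is standard in the perturbation theory of polar factors; compare \cite{Li}.

Take $s=t$. Then $\partial x=\zeta+O(\eta)$, where $\zeta=(g_t-u_tg_t^*u_t)/\sqrt2$ in colour $c(t)$. By \eqref{eq:proj}, $\zeta$ is a unit vector of $\cC_{c(t+1)}$, new relative to the seeds other than $g_t$. Return to colour $c(t+1)$. For $\rho>0$ let $f(\lambda)=(1-\lambda/\rho)_+$, and pair \eqref{eq:syl} with $f(|u_t^*|)\,\zeta f(|u_t|)$.

Since $x$ and $x'$ are within $\eta$ of $u_t$, the left side gives at most $C\rho+o(1)$, with $C$ independent of $\rho$. On the right side we may replace $v$ and $v'$ by $\sE v$, at a cost $O(\eta)$. By \eqref{eq:free} the right side then gives $\tau(f(|u_t|))^2+o(1)$. Hence $\tau(f(|x_t|))^2\le C\rho+o(1)$, and
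\begin{equation}\label{eq:noatom}
\lim_{\rho\to0}\limsup_{j\to\infty}\tau\big(1_{[0,\rho]}(|x_t|)\big)=0\qquad(t\ge1).
\end{equation}
By \eqref{eq:gain}, $\|d_t\|^2\le4\tau(1_{[0,\rho]}(|x_t|))+2\gamma_t/\rho$. Thus $\|d_t\|\to0$ for $t\ge1$. Consequently, for $t\ge1$ and $c=c(t+1)$,
\begin{equation}\label{eq:const}
\|x_t-x_c\|\to0,\qquad\|u_{t+1}-u_{c+1}\|\to0 .
\end{equation}

\smallskip
\emph{Step 3: the linearized iteration.} From now on $s=3$, and all seeds except $g=g_3$ are old. In particular $x_1,x_2,u_2,u_3$ are old. For $c=1,2$ and $\lambda\ge0$, define real-linear operators on $\cH$, in colour $c$, by
\[
R_c(\lambda)h=e^{-\lambda|x_c^*|/2}\,h\,e^{-\lambda|x_c|/2},\qquad J_ch=-u_{c+1}h^*u_{c+1}.
\]
They are symmetric contractions, $J_c^2=1$, and $J_c$ commutes with the semigroup $R_c$. Let $\mathcal B_c$ be the commutative algebra spanned by the $R_c(\lambda)$ and $J_cR_c(\lambda)$, with real coefficients independent of $j$. By \eqref{eq:proj}, for $B\in\mathcal B_c$ and new $h\in\cC_c$ we have $(1-P_c)Bh=\varphi_j(B)h$, where
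\begin{equation}\label{eq:phi}
\varphi_j(R_c(\lambda))=\tau(e^{-\lambda|x_c|/2})^2\ge1-\lambda a_c,\qquad\varphi_j(J_cR_c(\lambda))=0 .
\end{equation}

Put $B^\circ=B-\varphi_j(B)$. If $B_1,\dots,B_k$ have alternating colours and $B_k\in\mathcal B_c$, induction shows that $B_k^\circ\cdots B_1^\circ g$ is a new element of $\cH_c$. In particular it is orthogonal to $g$. Its operator norm is bounded in both colours, uniformly in $j$. Indeed, it is circular in the other colour, and in colour $c$ it is the image of a circular element under $B_k^\circ$.

Pass to an ultrapower of the real Hilbert space $\cH$ along $j$. Let $\cL_0$ be the span of all vectors $B_k\cdots B_1g$, and $\cL$ its closure. By the previous paragraph, each vector of $\cL_0$ has a representative that is bounded in operator norm in both colours. Also, $\mathcal B_1$ and $\mathcal B_2$ are free for the state $\varphi=\<\,\cdot\,g,g\>$. As they are commutative, $\varphi$ is a trace. Complexify $\cL$, and let $\mathcal N$ be the von Neumann algebra that they generate on it. Then $g$ is a cyclic trace vector, so $\varphi$ is faithful and $\cL=L^2(\mathcal N,\varphi)$. Products of unbounded operators will be taken in the algebra of operators affiliated with $\mathcal N$.

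By \eqref{eq:phi}, $R_c$ is strongly continuous on $\cL$. Hence $R_c(\lambda)=e^{-\lambda S_c}$ with $S_c\ge0$ affiliated with $\mathcal N$. By \eqref{eq:noatom}, $\varphi(R_c(\lambda))\to0$ as $\lambda\to\infty$, so $S_c$ is injective. Put
\[
\Pi_c=(1+J_c)/2,\qquad D_c=S_c^{-1}\Pi_c .
\]
The vectors $\psi=\int_0^\lambda R_c(\rho)\phi\,d\rho$, with $\phi\in\cL_0$ and $\lambda>0$, span a dense $R_c$-invariant subspace of the domain of $S_c$, hence a core. They are represented by the same integrals at level $j$, since $\|(1-R_c(\rho))\phi\|\le\rho\|\phi\|_\infty$. These representatives are bounded in $M_c$, and $S_c\psi=(1-R_c(\lambda))\phi$ is represented by $\frac12(|x_c^*|\psi+\psi|x_c|)$.

For $t\ge3$, let $\delta_t$ be the projection onto $\cL$ of the class of $\partial x_t$. Then $\delta_3=\sqrt2\,\Pi_2g$. For $t\ge4$ we may use $\partial u_t$ instead, because $x_t-u_t$ is an $O(\eta)$-Lipschitz function of the unitary $u_t$. Pair \eqref{eq:syl} with $\psi$ in the core and use \eqref{eq:const}. This gives $\<\delta_{t+1},S_c\psi\>=\<\delta_t,\Pi_c\psi\>$, where $c=c(t+1)$. So $\delta_{t+1}$ is in the domain of $S_c$, and
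\begin{equation}\label{eq:lin}
\delta_{t+1}=D_{c(t+1)}\delta_t\qquad(t\ge3).
\end{equation}

We next bound the growth of $\delta_t$. Let $t\ge5$, and write $\tilde Sh=\frac12(|x_t^*|h+h|x_t|)$. Let $\tilde S'$ be the same operator for $x_t'$. By \eqref{eq:gain}, $\<d_t,\tilde Sd_t\>=\<d_t',\tilde S'd_t'\>=2\gamma_t$. For $\psi$ in the core,
\[
2\eta\<\partial d_t,\tilde S\psi\>=\<d_t,\tilde S\psi\>-\<d_t',\tilde S'\psi\>+\<d_t',(\tilde S'-\tilde S)\psi\>.
\]
The last term is $o(\eta)$, since $\|d_t\|\to0$ and $\|x_t-x_t'\|=O(\eta)$. Apply the Cauchy--Schwarz inequality for $\tilde S$ and $\tilde S'$ to the other two terms. By \eqref{eq:small} and \eqref{eq:const}, in the limit $|\<\delta_{t+1}-\delta_{t-1},S_c\psi\>|\le\sqrt{2Lt}\,\|S_c^{1/2}\psi\|$. Hence
\begin{equation}\label{eq:poly}
\|S_c^{1/2}(\delta_{t+1}-\delta_{t-1})\|\le\sqrt{2Lt}.
\end{equation}

\smallskip
\emph{Step 4: the linearized iteration is unstable.} Let $Z=D_1^{1/2}D_2D_1^{1/2}$. By \eqref{eq:lin},
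\[
S_1^{1/2}\delta_{4+2k}=\sqrt2\,Z^kD_1^{1/2}\Pi_2g .
\]
By \eqref{eq:poly}, the norms of these vectors grow at most polynomially in $k$. So the spectral projection $Q=1_{(1,\infty)}(Z)$ annihilates $D_1^{1/2}\Pi_2g$. Since $\varphi$ is faithful, $QD_1^{1/2}\Pi_2=0$. As $D_2=\Pi_2D_2$, this gives $QZ=0$, and so $Q=0$. Thus $D_2^{1/2}D_1^{1/2}$ is a contraction. For $h_c$ in the range of $\Pi_c$ and the domain of $S_c^{1/2}$, we have $h_c=D_c^{1/2}S_c^{1/2}h_c$, and therefore
\begin{equation}\label{eq:stable}
\<h_1,h_2\>\le\|S_1^{1/2}h_1\|\,\|S_2^{1/2}h_2\| .
\end{equation}

Apply Lemma \ref{lem:chain} with $A_c=\sqrt2\,\Pi_c$ and $\phi_c=\pi/4$. Its proof gives unit vectors $h_1=A_1\xi$ and $h_2=A_2\xi'$ in $\cL_0$ with $\<h_1,h_2\>\ge1-1/K$. By \eqref{eq:phi}, $\<h_c,R_c(\lambda)h_c\>=\varphi(R_c(\lambda))\ge1-\lambda a$, so $\|S_c^{1/2}h_c\|^2\le a$. Now \eqref{eq:stable} gives $1-1/K\le a$ for every $K$, contradicting \eqref{eq:small}.
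\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kick}]
We may assume that $\eps\le1$. Apply Lemma \ref{lem:window} with $\eps'=\eps^2/10$ in place of $\eps$, and with $L=1+1/\eps$. Divide time into consecutive blocks, starting at $0$. A block starting at $r$ has the length $K$ given by the lemma if $a_r\le1-\eps'$, and has length $1$ otherwise. By \eqref{eq:gain}, a block of the first kind increases $a_t$ by at least $K\eta^2/\eps$. One of the second kind decreases it by at most $\eta^2$. For small $\eta$ we thus have $a_r\ge0.8$ at all endpoints, so the division is well defined.

Since $a_t\le1$, some endpoint $r\le\eps\eta^{-2}$ has $a_r>1-\eps'$. At all later endpoints $a_t\ge1-\eps'-\eta^2$, and at all later times $a_t\ge1-\eps'-(K_0+1)\eta^2$. For these times,
\[
\dist_{c(t+1)}(u_t)\le\sqrt{2(1-a_t)}+\eta<\eps
\]
if $\eta$ is small enough. Finally $\dist_{c(t)}(U_t)=0$, and Theorem \ref{thm:limit}(i) gives the conclusion.
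\end{proof}

\section{Particular cases}

\subsection{Mixing map and partial transposes}
Let $n=N^2$, $\sigma_1=\mathrm{id}$ and $\sigma_2=\mu_N$. A $1$-line consists of the positions $(a,b,c,d)$ with given $(a,b)$ or given $(c,d)$. A $2$-line has given $(a,c)$ or given $(b,d)$. Two positions sharing lines of both colours agree in three coordinates. So the left side of \eqref{eq:lines} is at most $4N^5=o(n^3)$.

Similarly, let $n=bd$, and let $\Gamma_{b,d}$ transpose each $d\times d$ block of a $b\times b$ block matrix. For $\sigma_2=\Gamma_{b,d}$, the same reasoning gives the bound $2n^2(b+d)$. This is $o(n^3)$ whenever $b,d\to\infty$.

\begin{corollary}\label{cor:mix}
Let $\sigma$ be $\mu_N$ with $N\to\infty$, or $\Gamma_{b,d}$ with $b,d\to\infty$.
\begin{enumerate}
\item[(i)] Let $V_0$ be Haar unitary and $V_{t+1}=\pol\big((V_te^{i\eta H_t})^\sigma\big)$, with independent GUE matrices $H_t$. For $0<\eta\le\eta_0(\eps)$ and each $t\ge\eps\eta^{-2}$, we have $\||V_t^\sigma|-1\|\le\eps$ with probability tending to $1$.
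\item[(ii)] For each $\delta>0$ there are $\beta>0$ and, for large $n$, a set of at least $e^{\beta n^2}$ unitaries $V$ such that $\||V^\sigma|-1\|=o(1)$ uniformly on the set, and $|\tr(W^*V)|\le\delta$ for distinct members $V,W$. For $\sigma=\mu_N$ one can require
\[
\big|\tr\big(W^*(A_1\otimes A_2)V(A_3\otimes A_4)\big)\big|\le\delta\quad\text{for all }A_1,\dots,A_4\in U(N).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\sigma$ is an involution, (i) is Theorem \ref{thm:kick} with $V_t=U_t^{\sigma_{c(t)}}$. For (ii), choose the members one at a time by Corollary \ref{cor:many}, with $\delta/2$ in place of $\delta$. As $\mathcal Y$, take a $\delta/2$-net of the orbits of the members already chosen, under phases or under local unitaries. Each orbit needs only $e^{O(n)}$ points, so it suffices to halve $\beta$.
\end{proof}

The order $n^2$ of the exponent in (ii) is optimal for $\delta<1$, by a volume bound.

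\begin{remark}
The unperturbed map does not increase $\||V^\sigma|-1\|$ (see \cite{RAL1}). So in (i) the perturbation may be switched off after $\lceil\eps\eta^{-2}\rceil$ steps, when its total variance is about $\eps$. The bound then holds for all later times simultaneously.
\end{remark}

\begin{remark}
Zhou and Harrow \cite{ZH} ask how close an approximately dual-unitary gate must be to an exact one. Corollary \ref{cor:many} with $\delta=1/2$ gives an alternative for every large $N$. Either every $1/2$-net in the set of exact dual-unitary gates has more than $e^{\beta N^4}$ points, or some gate that is dual-unitary up to $o(1)$ is at distance at least $1/2$ from all exact ones. We do not know which holds.
\end{remark}

\begin{remark}
The circular limits of \cite{MPS} and \cite{Po2} do not persist beyond the first round. For the unperturbed iteration \eqref{eq:ral}, $u_0$ is circular in colour $2$. Hence $u_1=\alpha u_0+\sqrt{1-\alpha^2}\,z$, where $\alpha=8/(3\pi)$ and $z$ is a unit vector of $\cH_2$. In colour $1$, the element $z$ is circular and free from the Haar unitary $u_0$. So the singular values of $V_1^{\mu_N}$ have the limit law of $|\alpha u_0+\sqrt{1-\alpha^2}\,z|$.
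\end{remark}

\subsection{Perfect tensors}
Let $k\ge2$ and $n=N^k$. Each division of the $2k$ legs of a tensor in $(\mathbb C^N)^{\otimes2k}$ into two halves arranges its entries as an $n\times n$ matrix. The tensor is perfect if all these matrices are unitary. Two positions that share lines for two different divisions agree in at least $k+1$ coordinates. Thus \eqref{eq:lines} holds, with the bound $4N^{3k-1}$. Theorems \ref{thm:limit} and \ref{thm:three} give the following.

\begin{corollary}
For every attainable sequence of tensors of order $2k\ge4$, and every $\eps<10^{-3}$, the probability of being within $\eps$ of a perfect tensor tends to $0$ as $N\to\infty$.
\end{corollary}

For $k=2$, let $\rho$ permute three of the four legs cyclically. The iteration proposed in \cite{RAL1} for finding $2$-unitaries is $V_{t+1}=\pol(V_t^\rho)$. The permutations $\mathrm{id},\rho,\rho^2$ give the three divisions. So, by Corollary \ref{cor:iter}, each $V_t$ obtained from a Haar unitary $V_0$ is attainable, and the bound applies to it for every fixed $t$. By Theorem \ref{thm:limit} it also applies to any fixed finite combination of Lipschitz functions of singular values, products $XY^*Z$ of bounded factors, linear combinations of earlier iterates and fresh Gaussian noise. Since $2$-unitaries exist for every $N\ge3$ (\cite{CGSS}, \cite{R36}), the obstruction is a limitation of these procedures.

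\end{document}
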